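\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Large deviations for stochastic approximations\\ under Donsker--Varadhan conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hult, Lindhe, Nyquist and Wu gave a large deviation principle for stochastic approximations whose state-dependent Markov noise has continuous densities, bounded likelihood ratios and uniformly bounded exponential moments. We remove these three requirements. The upper bound is proved under weak continuity, a Lyapunov condition of Donsker--Varadhan type and a minimal form of irreducibility. The lower bound needs nothing more if the algorithm can move in every direction. In the degenerate case it holds for one-sided Lipschitz updates once the likelihood ratios have a moment of some positive order. This threshold is exact: for every weaker moment condition we construct a counterexample. Constant and decreasing step sizes are treated together. The results cover unadjusted Langevin noise and Metropolis--Hastings noise on compact continuous state spaces.
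\end{abstract}

\section{Introduction}

Stochastic gradient descent, persistent contrastive divergence and the Wang--Landau algorithm are all stochastic approximations (SA). They have the form
\[
X_{k+1}=X_k+\varepsilon_k\,g(X_k,Y_{k+1}),\qquad Y_{k+1}\sim\rho_{X_k}(Y_k,\cdot),
\]
in which the transition kernel of the noise depends on the current iterate. When the steps are small, the iterates follow an ordinary differential equation, obtained by averaging $g(x,\cdot)$ over the invariant law of $\rho_x$. A large deviation principle (LDP) gives the exponential cost of following any other path.

For constant steps such results go back to Freidlin \cite{Fre}, and for state-dependent noise to Dupuis \cite{Dup}. Decreasing steps were studied by Kushner \cite{Kus} and by Dupuis and Kushner \cite{DK}. Hult, Lindhe, Nyquist and Wu \cite[Theorem 3.1]{HLNW} combined decreasing steps with state-dependent noise, and expressed the rate function through the kernels $\rho_x$.

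The hypotheses of \cite{HLNW} exclude several of the samplers that are used to generate the noise. The kernels must have densities with respect to one reference measure, which rules out Metropolis--Hastings chains on continuous spaces. The ratios of these densities must be bounded, which rules out Gaussian noise whose mean depends on $x$. Exponential moments must be bounded uniformly in the current state, which rules out autoregressive noise and least-squares updates. None of these restrictions appears in the Donsker--Varadhan theory of a single Markov chain \cite{DV}. It is therefore natural to ask whether the hypotheses of that theory, with continuous dependence on $x$, already imply the LDP for SA. We answer this question as follows.
\begin{enumerate}
\item They imply the upper bound. They also imply the lower bound if all small velocities have finite cost. No Lipschitz condition is needed here, and the kernels may be mutually singular.
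\item They do not imply the lower bound in general, even when $g$ is bounded and independent of $x$ and the kernels have positive continuous densities.
\item For one-sided Lipschitz updates, the lower bound holds with arbitrary degeneracy if the kernels vary continuously in total variation and their likelihood ratios have a moment of some positive order. No weaker moment condition suffices.
\end{enumerate}
These statements are made precise in Theorems \ref{thm:main} and \ref{thm:sharp}. The first of them contains the theorem of \cite{HLNW}. It also covers constant steps, which were left there for future work. Its hypotheses are local in $x$, apart from a non-explosion condition that is both necessary and sufficient.

Section \ref{sec:prel} describes the model and the assumptions. Section \ref{sec:main} states the results and identifies the Hamiltonian. Section \ref{sec:rel} compares them with earlier work, and Section \ref{sec:appl} gives applications and counterexamples. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Both rest on Theorem \ref{thm:exp}, whose proof occupies Section \ref{sec:exp}.

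\section{Preliminaries}\label{sec:prel}

\subsection{Notation and definitions}

The iterates lie in $\bR^d$ and the noise lies in a Polish space $\cY$. A \emph{ball} is a closed ball of $\bR^d$ centered at the origin. We fix $T>0$ and give $C([0,T]:\bR^d)$ the supremum norm $\|\cdot\|_\infty$. For a probability measure $\mu$ on $\cY$, let $\cA(\mu)$ be the set of probability measures on $\cY^2$ with both marginals equal to $\mu$. For a kernel $\rho$ we write $\mu\otimes\rho$ for $\mu(dy)\rho(y,dz)$, and $\rho^{(j)}$ for the $j$-step kernel.

The relative entropy $R(\cdot\|\cdot)$ is jointly convex and weakly lower semicontinuous, and it obeys the chain rule \cite{DE}. If $R(\gamma\|\nu)<\infty$ and $\int e^F d\nu<\infty$, then $F^+\in L^1(\gamma)$ and
\begin{equation}\label{eq:ent}
\int F\,d\gamma\le R(\gamma\|\nu)+\log\int e^F d\nu .
\end{equation}

\subsection{Large deviations}

Let $\beta_n\to\infty$. The \emph{upper bound} for a closed set $F$ and the \emph{lower bound} for an open set $O$ are the inequalities
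\[
\limsup_n\frac1{\beta_n}\log P(X^n\in F)\le-\inf_F I,\qquad
\liminf_n\frac1{\beta_n}\log P(X^n\in O)\ge-\inf_O I .
\]
A \emph{rate function} is a nonnegative function with compact sublevel sets. The LDP holds with speed $\beta_n$ if $I$ is a rate function and these bounds hold for all $F$ and $O$. It is equivalent to the Laplace principle \cite[Section 1.2]{DE}.

\subsection{Stochastic approximation}

Let $g:\bR^d\times\cY\to\bR^d$ be measurable, and let $\rho_x(y,dz)$ be a stochastic kernel on $\cY$ given $(x,y)$. For each $n$, take step sizes $\varepsilon^n_k>0$, $k\ge0$, with infinite sum. Start from $(X^n_0,Y^n_0)=(x_n,y_n)$. Given the past, draw $Y^n_{k+1}$ from $\rho_{X^n_k}(Y^n_k,\cdot)$ and set
\begin{equation}\label{eq:rec}
X^n_{k+1}=X^n_k+\varepsilon^n_k\,g(X^n_k,Y^n_{k+1}).
\end{equation}
Throughout, $x_n\to x_0$ and $\{y_n\}$ is relatively compact. Put $t^n_k=\sum_{i<k}\varepsilon^n_i$ and $N_n=\min\{k:t^n_k\ge T\}$. The process $X^n$ on $[0,T]$ is the linear interpolation of the values $X^n(t^n_k)=X^n_k$.

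The \emph{frozen chain} at $x$ is the Markov chain $\{Y_i\}$ with kernel $\rho_x$. Let $E_{x,y}$ denote expectation for this chain started at $y$, and let $S_j=\sum_{i=1}^jg(x,Y_i)$. Define
\[
\Lambda_j(x,\alpha,y)=\log E_{x,y}\,e^{\ip\alpha{S_j}},\qquad
\Lambda(x,\alpha,y)=\limsup_{j\to\infty}\frac1j\Lambda_j(x,\alpha,y).
\]
The local rate function is that of \cite{HLNW}:
\begin{equation}\label{eq:L}
L(x,\beta)=\inf\Big\{R(\gamma\|\mu\otimes\rho_x):\ \gamma\in\cA(\mu),\ \int g(x,z)\,\mu(dz)=\beta\Big\},
\end{equation}
where the infimum is over both $\mu$ and $\gamma$.

\subsection{Assumptions}

\begin{assumption}\label{ass:B}
\leavevmode
\begin{itemize}
\item[(B.1)] The law of $(Z,g(x,Z))$, where $Z\sim\rho_x(y,\cdot)$, is weakly continuous in $(x,y)$.
\item[(B.2)] For each ball $K$ there are measurable functions $V,W:\cY\to[0,\infty)$, with $V$ bounded on compact sets and $W$ having relatively compact sublevel sets, such that for every $a\ge0$ there is $b_a<\infty$ with
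\[
\log\int e^{a|g(x,z)|+V(z)}\rho_x(y,dz)\le V(y)-W(y)+b_a,\qquad x\in K,\ y\in\cY .
\]
\item[(B.3)] $\Lambda(x,\alpha,y)$ does not depend on $y$. We denote its value by $H(x,\alpha)$.
\item[(B.4)] There are $\beta_n\to\infty$ and $0<h_-\le h_+<\infty$ such that the functions given by $h^n(t)=\beta_n\varepsilon^n_k$ on $[t^n_k,t^n_{k+1})$ map $[0,T)$ into $[h_-,h_+]$ for large $n$, and converge there in Lebesgue measure to a function $h$.
\end{itemize}
\end{assumption}

Condition (B.1) holds if $g$ is continuous and $\rho_x(y,\cdot)$ is weakly continuous in $(x,y)$. It also holds if $g$ is continuous in $x$ only and the kernel is continuous in total variation. Condition (B.2) is the Lyapunov condition of Donsker and Varadhan \cite{DV}, \cite[Chapter 8]{DE}, with a term that allows $g$ to be unbounded. It holds with $V=W=0$ when $\cY$ is compact and $g$ is locally bounded.

Condition (B.3) replaces irreducibility, and Proposition \ref{prop:irr} gives criteria for it. It cannot be dispensed with. Indeed, suppose that $g$ and $\rho$ do not depend on $x$, that (B.2) holds, and that $\varepsilon^n_k=1/n$. If an LDP with speed $n$ holds from every $y$ with the same rate function, then Varadhan's lemma gives (B.3).

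For the lower bound we use \emph{any one} of three further conditions.

\begin{assumption}\label{ass:C}
At least one of the following holds.
\begin{itemize}
\item[(C.1)] For each $x$, $L(x,\cdot)$ is finite in a neighborhood of the origin.
\item[(C.2)] For each $y$, the measures $\rho_x(y,\cdot)$, $x\in\bR^d$, are mutually absolutely continuous and depend continuously on $x$ in total variation. For each ball $K$ there are $\theta>0$, $c<\infty$ and a measurable $\kappa_g\ge0$ such that, for $x,w\in K$ and $y,z\in\cY$,
\begin{gather*}
\ip{g(x,z)-g(w,z)}{x-w}\le\kappa_g(z)|x-w|^2,\\
\log\int\Big[e^{\theta\kappa_g(z)}+\Big(\frac{d\rho_w(y,\cdot)}{d\rho_x(y,\cdot)}(z)\Big)^{\theta}\Big]\rho_w(y,dz)\le c\,(1+W(y)).
\end{gather*}
\item[(C.3)] For each ball $K$ there is $c<\infty$ such that $|H(x,\alpha)-H(w,\alpha)|\le c(1+|\alpha|)|x-w|$ for all $x,w\in K$ and $\alpha\in\bR^d$.
\end{itemize}
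\end{assumption}

If the kernel does not depend on $y$, then (C.1) says that the origin is interior to the convex hull of the support of $g(x,Z)$.

Most of the proofs take place in a \emph{localized model}. Let $K$ be a ball and $\Pi$ the Euclidean projection onto it. Replace $g(x,z)$ and $\rho_x$ by $g(\Pi x,z)$ and $\rho_{\Pi x}$, so that $H$ and $L$ are also evaluated at $\Pi x$. The law of $X^n$ is unchanged on the set of paths that stay in $K$, and (B.2) now holds for all $x$ with the same $V$, $W$ and $b_a$.

We may take $b_a$ nondecreasing in $a$, with $b_a\ge a^2$. Iterating (B.2), and using $Ee^{F}\ge1/Ee^{-F}$, gives
\begin{equation}\label{eq:Lbd}
|\Lambda_j(x,\alpha,y)|\le V(y)+jb_{|\alpha|},\qquad x\in K .
\end{equation}
Thus $H(x,\cdot)$ is convex, vanishes at $0$, and is bounded on bounded sets uniformly in $x\in K$. It is therefore Lipschitz on bounded sets, again uniformly in $x\in K$.

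Finally, set $G(v)=\log\sum_{a=0}^\infty2^{-a}e^{av-b_a+b_0}$ and $b=b_0+\log2$. On $[0,\infty)$ the function $G$ is finite, nonnegative, increasing, convex and superlinear. By (B.2),
\begin{equation}\label{eq:G}
\int e^{G(|g(x,z)|)+W(y)+V(z)}\rho_x(y,dz)\le e^{V(y)+b},\qquad x\in K .
\end{equation}
Hence, in the localized model with any nonnegative step sizes and $Y_0=y$,
\begin{equation}\label{eq:mom}
E\exp\Big\{\sum_{k<j}\big[G(|g(X_k,Y_{k+1})|)+W(Y_k)\big]+V(Y_j)\Big\}\le e^{V(y)+jb}.
\end{equation}

\section{Large deviations under Donsker--Varadhan conditions}\label{sec:main}

If $\varphi$ is absolutely continuous on $[0,t]$ and $\varphi(0)=x_0$, let
\[
I_t(\varphi)=\int_0^t\frac1{h(s)}L(\varphi(s),\dot\varphi(s))\,ds .
\]
Otherwise let $I_t(\varphi)=\infty$. Write $I=I_T$. The integrand is measurable because $L(x,\cdot)$ is the convex conjugate of $H(x,\cdot)$ and $H$ is continuous; see Proposition \ref{prop:H} and Theorem \ref{thm:exp}. The cost of reaching distance $r$ from the origin is
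\[
e(r)=\inf\{I_t(\varphi):\ t\le T,\ |\varphi(t)|\ge r\}.
\]

\begin{theorem}[Large deviation principle]\label{thm:main}
Suppose that Assumption \ref{ass:B} holds.
\begin{itemize}
\item[(a)] $\{X^n\}$ satisfies the upper bound, with speed $\beta_n$ and function $I$, for every bounded closed subset of $C([0,T]:\bR^d)$.
\end{itemize}
Suppose that Assumption \ref{ass:C} holds as well.
\begin{itemize}
\item[(b)] The lower bound holds for every open set.
\item[(c)] $\{X^n\}$ satisfies the LDP with speed $\beta_n$ and rate function $I$ if and only if $e(r)\to\infty$ as $r\to\infty$. This is the case if there are $\theta>0$, $c<\infty$ and a measurable $U:\cY\to[0,\infty)$ such that
\begin{equation}\label{eq:growth}
\log\int\exp\Big\{\frac{\theta|g(x,z)|}{1+|x|}+U(z)\Big\}\rho_x(y,dz)\le U(y)+c\qquad\text{for all }x,y .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Parts (a) and (b) are proved in Theorems \ref{thm:upper} and \ref{thm:lower}. If $e(r)\to\infty$, the sublevel sets of $I$ are bounded, and so they are compact by Theorem \ref{thm:upper}. The upper bound for a closed set follows from the same theorem, on splitting the set according to whether $\|\varphi\|_\infty\le r$ and letting $r\to\infty$.

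Conversely, part (b) applied on the intervals $[0,t]$ gives
\[
\liminf_n\beta_n^{-1}\log P(\|X^n\|_\infty>r-1)\ge-e(r).
\]
Under the LDP the left side tends to $-\infty$ with $r$, so $e(r)\to\infty$.

Under \eqref{eq:growth}, Lemma \ref{lem:apriori} below gives $\theta|\beta|\le(1+|x|)(L(x,\beta)+c)$. Hence $\theta\log(1+|\varphi(t)|)\le\theta\log(1+|x_0|)+h_+I_t(\varphi)+|c|T$, and $e(r)\to\infty$.
\end{proof}

The next result shows that Assumption \ref{ass:C} cannot be dropped, and that the power moment in (C.2) is optimal. It refers to conditions (A.1)--(A.7) of \cite{HLNW}, which are recalled in Section \ref{sec:dec}. The omitted condition (A.4) is the boundedness of the likelihood ratios.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\Psi:[0,\infty)\to[1,\infty)$ be nondecreasing. Consider the recursions that satisfy (A.1)--(A.3) and (A.5)--(A.7), for which the measures $\rho_x(y,\cdot)$, $x\in\bR^d$, are mutually absolutely continuous for each $y$, and
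\begin{equation}\label{eq:Psi}
\sup_{x,w,y}\int\Psi\Big(\frac{d\rho_w(y,\cdot)}{d\rho_x(y,\cdot)}(z)\Big)\rho_w(y,dz)<\infty .
\end{equation}
All of them satisfy the LDP with rate function $I$ if and only if
\[
\liminf_{v\to\infty}\frac{\log\Psi(v)}{\log v}>0 .
\]
\end{theorem}

The proof is in Section \ref{sec:counter}. Taking $\Psi(v)=1+\log^+v$ shows, for example, that a uniform bound on the relative entropies between the kernels is not enough.

Both bounds in Theorem \ref{thm:main} come from one asymptotic identity. For $p:[0,T]\times\bR^d\to\bR^d$ and absolutely continuous $\phi$, put
\begin{equation}\label{eq:Phi}
\Phi_p(\phi)=\int_0^T\Big[\ip{p(t,\phi(t))}{\dot\phi(t)}-\frac1{h(t)}H\big(\phi(t),h(t)p(t,\phi(t))\big)\Big]dt .
\end{equation}

\begin{theorem}\label{thm:exp}
Under Assumption \ref{ass:B}, $H$ is continuous. In every localized model, and for every bounded uniformly continuous $p$,
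\[
\lim_{n\to\infty}\frac1{\beta_n}\log E\,e^{\beta_n\Phi_p(X^n)}=0 .
\]
\end{theorem}

Fields $p$ that depend only on time give the upper bound. For the lower bound we take a field that points strongly towards a given path $\varphi$. Then $\Phi_p$ is essentially at most $I(\varphi)$ everywhere, and it is very negative away from $\varphi$. The identity forces $X^n$ to be near $\varphi$ with the required probability. This argument uses neither piecewise linear approximations of $\varphi$ nor uniqueness for a controlled differential equation.

\subsection{The local rate function and the Hamiltonian}

\begin{lemma}\label{lem:apriori}
Let $f:\cY^2\to[0,\infty)$ and $U:\cY\to[0,\infty)$ be measurable, and suppose that $\int e^{f(y,z)+U(z)}\rho_x(y,dz)\le e^{U(y)+c}$ for all $y$. Then $\int f\,d\gamma\le R(\gamma\|\mu\otimes\rho_x)+c$ for $\gamma\in\cA(\mu)$. In particular, under (B.2),
\begin{equation}\label{eq:apriori}
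\int\big[G(|g(x,z)|)+W(z)\big]\mu(dz)\le R(\gamma\|\mu\otimes\rho_x)+b,\qquad x\in K .
\end{equation}
\end{lemma}

\begin{proof}
Assume that the entropy is finite, and apply \eqref{eq:ent} to $F=f(y,z)+U(z)-U(y)$. Then $(U(z)-U(y))^+$ is $\gamma$-integrable. The function $U(z)\wedge m-U(y)\wedge m$ has mean zero under $\gamma$. As $m\to\infty$, its positive and negative parts increase to those of $U(z)-U(y)$. So $U(z)-U(y)$ is integrable with mean zero, which proves the first claim. The second follows from \eqref{eq:G}.
\end{proof}

\begin{proposition}\label{prop:H}
Assume (B.1) and (B.2). Then $L(x,\cdot)$ is convex and lower semicontinuous, the infimum in \eqref{eq:L} is attained when it is finite, and
\begin{equation}\label{eq:dual}
\sup_y\Lambda(x,\alpha,y)=\sup_\beta\{\ip\alpha\beta-L(x,\beta)\}.
\end{equation}
Under (B.3), the functions $H(x,\cdot)$ and $L(x,\cdot)$ are therefore convex conjugates.
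\end{proposition}

\begin{proof}
Fix $x$ and $\alpha$, and drop them from the notation. Let $L^*$ be the right side of \eqref{eq:dual}.

\emph{Step 1: compactness.} Let $\gamma_j$ be probability measures on $\cY^2$ whose marginals $\mu_j,\mu_j'$ satisfy $\|\mu_j-\mu_j'\|_{TV}\to0$. Suppose that $R(\gamma_j\|\mu_j\otimes\rho)$, $\int W d\mu_j$ and $\int G(|g|)\,d\mu_j'$ are bounded. We claim that, along a subsequence, there are $\mu$ and $\gamma\in\cA(\mu)$ with
\[
\int g\,d\mu_j'\to\int g\,d\mu,\qquad R(\gamma\|\mu\otimes\rho)\le\liminf_jR(\gamma_j\|\mu_j\otimes\rho).
\]
Lift measures on $\cY^2$ by the injective map $(y,z)\mapsto(y,z,g(z))$, which preserves relative entropy. The lifts of the $\gamma_j$ are tight. Let $\hat\gamma$ be a subsequential limit. Its first two marginals coincide, and we call them $\mu$. By (B.1), the lifts of $\mu_j\otimes\rho$ converge to the lift of $\mu\otimes\rho$. By lower semicontinuity, the entropy of $\hat\gamma$ relative to the latter is at most the liminf above. Hence $\hat\gamma$ is carried by the graph of $g$, and it is the lift of some $\gamma\in\cA(\mu)$. The means converge because $G$ is superlinear. This proves the claim.

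Together with \eqref{eq:apriori}, the claim gives attainment and lower semicontinuity. Convexity is inherited from $R$.

\emph{Step 2: $\Lambda(y)\le L^*$.} Let $P_j$ be the law of $(Y_0,\dots,Y_j)$ with $Y_0=y$, and define $dQ_j=e^{\ip\alpha{S_j}-\Lambda_j(y)}dP_j$. Let $\gamma_j$ be the average of the $Q_j$-laws of $(Y_{i-1},Y_i)$ over $1\le i\le j$. Its marginals $\mu_j,\mu_j'$ differ by $O(1/j)$ in total variation. The chain rule and convexity give
\begin{equation}\label{eq:rj}
R(\gamma_j\|\mu_j\otimes\rho)\le r_j:=\frac1jR(Q_j\|P_j)=\int\ip\alpha g\,d\mu_j'-\frac1j\Lambda_j(y).
\end{equation}
By \eqref{eq:ent} and \eqref{eq:mom}, $\int G(|g|)\,d\mu_j'+\int Wd\mu_j\le r_j+b+V(y)/j$. By \eqref{eq:Lbd} and superlinearity, $r_j\le\frac12\int G(|g|)\,d\mu_j'+O(1)$. All these quantities are therefore bounded. Apply Step 1 along a subsequence on which $\Lambda_j(y)/j\to\Lambda(y)$. Then \eqref{eq:rj} gives $\Lambda(y)\le L^*$.

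\emph{Step 3: the reverse inequality.} Let $c<L^*$, and choose $\gamma\in\cA(\mu)$ with $\int\ip\alpha g\,d\mu-R(\gamma\|\mu\otimes\rho)>c$. Write $\gamma=\mu\otimes q$, where $q(y,dz)=D(y,z)\rho(y,dz)$ for every $y$. Let $Q_y$ be the law of the $q$-chain started at $y$, and let $Q=\int Q_y\,\mu(dy)$ be the stationary law. The function $F(y,z)=\ip\alpha{g(z)}-\log D(y,z)$ is $\gamma$-integrable, with mean greater than $c$. By Birkhoff's theorem, the shift-invariant event
\[
\mathcal E=\Big\{\liminf_j\frac1j\sum_{i=1}^jF(Y_{i-1},Y_i)>c\Big\}
\]
has positive $Q$-probability. A change of measure gives $e^{\Lambda_j(y)}\ge E^{Q_y}\exp\sum_{i\le j}F(Y_{i-1},Y_i)$. So $Q_y(\mathcal E)>0$ implies that $y\in A:=\{\Lambda>c\}$. In particular $\mu(A)>0$, and $\sup_y\Lambda(y)>c$.
\end{proof}

\subsection{Criteria for irreducibility}

\begin{proposition}\label{prop:irr}
Assume (B.1) and (B.2). Then (B.3) holds if each $\rho_x$ satisfies one of the following conditions.
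\begin{itemize}
\item[(i)] There are $l_0,n_0\ge1$ such that $\sum_{i\ge l_0}2^{-i}\rho_x^{(i)}(y,\cdot)\ll\sum_{j\ge n_0}2^{-j}\rho_x^{(j)}(y',\cdot)$ for all $y,y'$.
\item[(ii)] $\rho_x(y,dz)=p(y,z)\lambda(dz)+r(y)\delta_y(dz)$, where $\lambda$ has full support, $\rho_x$ is $\lambda$-irreducible, and $r$ and $g(x,\cdot)$ are continuous.
\end{itemize}
\end{proposition}

\begin{proof}
Keep the notation of Step 3. It suffices to show that $A$ is accessible, meaning that every $y'$ has some $j$ with $\rho^{(j)}(y',A)>0$. Indeed, $\sum_ie^{\Lambda_i(z)-ci}=\infty$ for $z\in A$. By the Markov property the same series then diverges at $y'$, so $\Lambda(y')\ge c$. Letting $c\uparrow L^*$ gives (B.3).

In case (i), $\int q^{(l_0)}(y,A)\,\mu(dy)=\mu(A)>0$. So $\rho^{(l_0)}(y,A)>0$ for some $y$, and $A$ is accessible.

In case (ii), suppose that $\lambda(A)=0$. By stationarity, $Q$-almost every path in $\mathcal E$ stays in $A$. Such a path is almost surely constant, since the absolutely continuous part of $\rho$ does not charge $A$. Hence there is $y\in A$ with $q(y,\{y\})=1$ whose constant path lies in $\mathcal E$. For this point $D(y,y)=1/r(y)$, so $\ip\alpha{g(y)}+\log r(y)>c$. This inequality persists on a neighborhood of $y$. Since $\Lambda\ge\ip\alpha g+\log r$ everywhere, the neighborhood lies in $A$, which contradicts $\lambda(A)=0$. Thus $\lambda(A)>0$ and $A$ is accessible.
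\end{proof}

\section{Related work}\label{sec:rel}

\subsection{Constant step size and continuous time}

The result of Dupuis \cite[Section 4.3]{Dup} for Markov noise assumes a bounded Lipschitz update, and densities that are bounded above and below and Lipschitz in $x$. Kifer \cite{Kif} treats fully coupled averaging for fast chains of Doeblin type on a compact space.

In continuous time, Budhiraja, Dupuis and Ganguly \cite{BDG} allow a degenerate slow diffusion with a finite-state fast process. They point out that the poor regularity of $L$ is the main obstacle to the lower bound. Kraaij and Schlottke \cite{KS} use comparison principles with a compact fast space, and Puhalskii \cite{Puh16} treats coupled diffusions on noncompact spaces. These continuous-time models are not instances of \eqref{eq:rec}. The difficulties caused by vanishing jump rates are studied in \cite{AAPR}. In the counterexample for Theorem \ref{thm:sharp}, by contrast, each transition probability is bounded away from zero. Empirical measures of a fixed Metropolis--Hastings chain are treated in \cite{MN}.

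Several ideas in our proofs have well-known sources. Identifying a rate function through an identity like Theorem \ref{thm:exp} is in the spirit of Puhalskii's maxingale problems \cite{Puh01}. Perturbing by a small multiple of a Lyapunov function is a device from the approach of Feng and Kurtz \cite{FK}. The field used for the lower bound is a form of the extremal shift of Krasovskii and Subbotin \cite{KrS}, and of the quadratic penalty in comparison proofs for viscosity solutions. The time change in Section \ref{sec:C1} adapts an argument of \cite[Chapter 6]{DE}, and Proposition \ref{prop:H} is a version of the Donsker--Varadhan variational formula.

\subsection{Decreasing step size}\label{sec:dec}

In \cite{Kus,DK} the law of the noise does not depend on the iterates. The closest result to ours is \cite[Theorem 3.1]{HLNW}. It asserts the LDP with rate function $I$, for $\cY=\bR^{d_2}$ and $\varepsilon^n_k=\varepsilon_{n+k+1}$, under the following conditions.
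\begin{itemize}
\item[(A.1)] $g(\cdot,z)$ is Lipschitz. As in the proofs in \cite{HLNW}, the constant is taken to be independent of $z$; see Example \ref{ex:lip}.
\item[(A.2)] $\rho_x(y,dz)=\eta_x(y,z)\lambda(dz)$ for a probability measure $\lambda$. The density is continuous in $(y,z)$, and uniformly continuous in $x$, uniformly in $(y,z)$.
\item[(A.3)] $\Lambda_1(x,\alpha,y)$ is continuous in $(x,\alpha)$, uniformly in $y$.
\item[(A.4)] $\eta_x(y,z)/\eta_w(y,z)$ is bounded when $x$ and $w$ range over a compact set.
\item[(A.5)] Each $\rho_x$ satisfies condition (i) of Proposition \ref{prop:irr}.
\item[(A.6)] At each argument, the moment generating functions of $g(x,Z)$ and of $Z$ under $\rho_x(y,\cdot)$ are bounded in $(x,y)$.
\item[(A.7)] $0<\varepsilon_k\to0$ and $t_n=\varepsilon_1+\dots+\varepsilon_n\to\infty$. With $\mathbf m(t)=\max\{n:t_n\le t\}$ and $\beta_n=\mathbf m(t_n+T)-n$, the functions $\beta_n\varepsilon_{\mathbf m(t_n+t)}$ converge uniformly on $[0,T]$ to a limit $h(t)$.
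\end{itemize}

\begin{proposition}\label{prop:compare}
Conditions (A.1), (A.2) and (A.5)--(A.7) imply Assumption \ref{ass:B} and \eqref{eq:growth}. Together with (A.4) they imply (C.2). Hence Theorem \ref{thm:main} contains \cite[Theorem 3.1]{HLNW}, and (A.3) is not needed.
\end{proposition}

\begin{proof}
By (A.2) and Scheff\'e's lemma, the kernel is continuous in $(x,y)$ in total variation. With (A.1) this gives (B.1), and with (A.4) it gives (C.2). Condition (A.6) and the Cauchy--Schwarz inequality give (B.2) with $V(y)=W(y)=|y|$, and \eqref{eq:growth} with $U=0$. Proposition \ref{prop:irr} gives (B.3).

It remains to check (B.4). As a uniform limit of right-continuous step functions, $h$ is bounded and continuous at $0$. Infinitely many $n$ satisfy $\varepsilon_n=\max_{k\ge n}\varepsilon_k$, and for these $(\beta_n+1)\varepsilon_n>T$. So $h(0)\ge T$. It follows that $\varepsilon_k/\varepsilon_n-h(t_k-t_n)/h(0)\to0$, uniformly over $0\le t_k-t_n\le T$. In particular $\varepsilon_{n+1}/\varepsilon_n\to1$, so $h^n\to h$ uniformly. Moreover, there is $\tau>0$ such that $\varepsilon_k\ge\varepsilon_n/2$ whenever $n$ is large and $0\le t_k-t_n\le2\tau$. Applying this at most $T/\tau+1$ times gives $\inf h>0$.
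\end{proof}

We do not use any result of \cite{HLNW}. The lower bound there relies on continuity of $L$ and on piecewise linear approximation (Lemmas 3.5 and 7.3 of that paper), both of which need some nondegeneracy. For instance, if $g(x,z)=\cos x$ and $x_0=0$, the only path of finite cost solves $\dot\varphi=\cos\varphi$. Section \ref{sec:C2} below covers such degenerate cases.

\section{Applications and counterexamples}\label{sec:appl}

In the three applications below, the step sizes are any that satisfy (B.4). This includes constant steps and the steps $ck^{-\gamma}$ with $0<\gamma\le1$.

\subsection{Persistent contrastive divergence with Langevin noise}

Let $\rho_x(y,\cdot)$ be the Gaussian law on $\bR^{d_2}$ with mean $m(x,y)$ and covariance $\Sigma(x)$. Suppose that $m$ and $\Sigma$ are continuous, that $\Sigma$ is bounded and positive definite, and that $|m(x,y)|\le\varrho|y|+c$ with $0<\varrho<1$. The unadjusted Langevin sampler for an energy $\mathsf E(y;x)$ has this form, with $m(x,y)=y-\tau\nabla_y\mathsf E(y;x)$, whenever this mean satisfies the bound. Suppose also that $|g(x,z)|\le c(1+|x|)(1+|z|)$, and that on each ball $g(\cdot,z)$ has Lipschitz constant $O(1+|z|^2)$.

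By convexity, $|m(x,y)+\zeta|^2\le\varrho|y|^2+(c+|\zeta|)^2/(1-\varrho)$. So for small $\theta_0>0$,
\[
\log\int e^{\theta_0|z|^2}\rho_x(y,dz)\le\varrho\theta_0|y|^2+c' .
\]
Choose $\theta_1\in(\varrho\theta_0,\theta_0)$. Then (B.2) and \eqref{eq:growth} hold with $V=U=\theta_1|y|^2$ and $W=(\theta_1-\varrho\theta_0)|y|^2$. The densities are positive and continuous, which gives (B.1) and (B.3). On each ball the log-likelihood ratios are $O(1+|y|^2+|z|^2)$, so (C.2) holds for small $\theta$. The LDP follows. Here (A.4) fails whenever the kernel depends on $x$, and (A.6) fails whenever $m$ is unbounded.

\subsection{The Wang--Landau algorithm with Metropolis--Hastings noise}

Let $\cY$ be the disjoint union of compact metric spaces $\cY_1,\dots,\cY_d$, and let $i(z)$ be the index of the piece that contains $z$. Let $\lambda$ be a finite measure with full support, and let $f>0$ be continuous. In terms of the logarithms $x$ of the weights, the update $g(x,z)$ is the $i(z)$th unit vector. The target density is proportional to $f_x(z)=f(z)e^{-x_{i(z)}}$.

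Let $q>0$ be a continuous proposal density with $\int q(y,z)\lambda(dz)<1$ for every $y$. The missing mass represents laziness, or proposals that fall outside $\cY$. The Metropolis--Hastings kernel is
\[
\rho_x(y,dz)=p_x(y,z)\lambda(dz)+r_x(y)\delta_y(dz),\qquad p_x(y,z)=q(y,z)\wedge\frac{f_x(z)q(z,y)}{f_x(y)} .
\]
Both $p$ and $r$ are positive and jointly continuous, so (B.1) and (C.2) hold. Conditions (B.2) and \eqref{eq:growth} are immediate, and (B.3) follows from Proposition \ref{prop:irr}(ii). Hence the LDP holds. When $\lambda$ has no atoms, both (A.2) and (A.5) fail.

\subsection{Contracting noise}

Let $(\cY,\mathrm{dist})$ be compact, and let $Y_{k+1}=F(X_k,Y_k,\zeta_{k+1})$ with $\{\zeta_k\}$ i.i.d. Suppose that $g$ is jointly Lipschitz and that, for some $\varrho<1$,
\[
\mathrm{dist}\big(F(x,y,\zeta),F(w,y',\zeta)\big)\le\varrho\,\mathrm{dist}(y,y')+c|x-w| .
\]
Conditions (B.1), (B.2) and \eqref{eq:growth} are clear. Driving two frozen chains with the same $\zeta_k$ gives
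\[
|\Lambda_j(x,\alpha,y)-\Lambda_j(w,\alpha,y')|\le c'|\alpha|(1+j|x-w|).
\]
So (B.3) and (C.3) hold, and the LDP follows. The kernels here may be mutually singular.

\subsection{Counterexamples}\label{sec:counter}

The counterexample for Theorem \ref{thm:sharp} is an instance of the Lavrentiev phenomenon. It has a nested sequence of favorable regions, each of which is cheap to enter only from the next one. A continuous path can pass through infinitely many of them at the start, whereas the recursion has to enter one of them first.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If the liminf is positive, then $v^\theta\le c+\Psi(v)$ for some $\theta>0$ and $c<\infty$. The proof of Proposition \ref{prop:compare} then gives (C.2), and Theorem \ref{thm:main} applies.

Suppose that the liminf is zero. Take $d=2$, $T=1$, $x_n=x_0=0$ and $\varepsilon_k=k^{-1/2}$, so that $h\equiv1$. Let $g(x,z)=(1,4^{-|z|})$ for $z\in\bR$.

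\emph{The kernels.} Put $B_1=2$, and choose $B_j\ge2B_{j-1}$ for $j\ge2$ so that, with $A_j=4^{j+1}B_j$,
\[
\Psi(e^{A_j})\le e^{B_j/2},\qquad j\ge2 .
\]
This is possible because the liminf is zero. The times $s_j=2^{2-j}/B_j$ decrease from $s_1=1$ to $0$. For $j\ge1$ and $x=(x^{(1)},x^{(2)})$, let
\[
l_j(x)=x^{(1)}-4^jx^{(2)},\qquad O_j=\{x:l_j(x)>s_{j+1}/2\}.
\]
Let $\chi_j:\bR^2\to[0,1]$ be Lipschitz, equal to $0$ outside $O_j$, and equal to $1$ where $l_j\ge3s_{j+1}/4$. The kernel does not depend on $y$. It is carried by the nonnegative integers, with
\[
\rho_x(j)=(1-\chi_j(x))e^{-A_j}+\chi_j(x)e^{-B_j}\quad(j\ge1),\qquad\rho_x(0)=1-\sum_{j\ge1}\rho_x(j).
\]
Since $B_j\ge2^j$, we have $\rho_x(0)\ge1/2$, and (A.1), (A.3) and (A.5)--(A.7) hold. For (A.2), take $\lambda(\{j\})=2^{-j-1}$. Each density $2^{j+1}\rho_x(j)$ is uniformly continuous in $x$, and these densities tend to zero uniformly as $j\to\infty$. Extend them to $z\ge0$ by linear interpolation, and as constants to $z<0$. Finally, the integral in \eqref{eq:Psi} is at most $\Psi(2)+\sum_{j\ge1}\Psi(e^{A_j})e^{-B_j}<\infty$.

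\emph{A cheap path.} Let $\varphi(0)=0$ and $\dot\varphi=(1,4^{-j})$ on $(s_{j+1},s_j]$. Along this path, $l_j$ increases at rate at least $3/4$ until time $s_{j+1}$, and is then constant until time $s_j$. So $\chi_j(\varphi(t))=1$ on $(s_{j+1},s_j]$. Taking $\mu=\delta_j$ in \eqref{eq:L} gives $L(\varphi,\dot\varphi)\le B_j$ there. Therefore
\[
\varphi(1)\in O_1,\qquad I(\varphi)\le\sum_{j\ge1}s_jB_j=4 .
\]

\emph{The probability.} The complement of $O_1$ is convex. So $X^n(1)\in O_1$ implies that some iterate $X^n_k$ with $k\le N_n$ lies in $\bigcup_jO_j$. Until this first happens, the noise is i.i.d.\ with law $\rho_0$. It is therefore enough to bound the probability that the random walk driven by $\rho_0$ enters some $O_j$ within $N_n\le\beta_n+1$ steps.

A step increases $l_j$ only if its noise value exceeds $j$, and then by at most $2/\beta_n$ when $n$ is large. Entering $O_j$ thus requires more than $\beta_ns_{j+1}/4$ such values. Each has probability $\sum_{i>j}e^{-A_i}\le e^{-A_{j+1}/2}$. Since $s_{j+1}A_{j+1}=2^{j+5}$, a union bound gives
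\[
P(X^n(1)\in O_1)\le2^{N_n}\sum_{j\ge1}e^{-2^{j+2}\beta_n}\le e^{-7\beta_n}
\]
for large $n$. The lower bound fails for the open set $\{\phi:\phi(1)\in O_1\}$.
\end{proof}

Two simpler examples concern the Lipschitz constant and the Lyapunov condition.

\begin{example}\label{ex:lip}
Let the noise be i.i.d.\ standard normal, let $g(x,z)=\min(|z|^q|x|,1)$, and let $x_n=0$. Then $X^n\equiv0$. For $0<q\le2$, condition (C.2) holds with $\kappa_g(z)=|z|^q$. For $q>2$, the path $\varphi(t)=t$ has finite cost, because $L(t,1)\le-\log P(|Z|\ge t^{-1/q})=O(1+t^{-2/q})$. So in this family the LDP fails exactly when the Lipschitz constant has no exponential moment.
\end{example}

\begin{example}
Geometric ergodicity cannot replace (B.2). Let $Q_{k+1}=(Q_k+\zeta_{k+1})^+$, where the $\zeta_k=\pm1$ are i.i.d.\ with $P(\zeta_k=1)=q\in(0,1/2)$. Let $Y_k=(Q_k,Q_k-Q_{k-1})$, and let $g$ be the second coordinate. This chain is geometrically ergodic and satisfies (B.1). It satisfies (B.3) because two copies driven by the same $\zeta_k$ stay a bounded distance apart. The truncation in the proof of Lemma \ref{lem:apriori} shows that $L(x,\beta)=\infty$ for $\beta\ne0$. Yet, with $x_n=0$, the process $X^n$ equals the path $t\mapsto t$ with probability at least $q^{N_n}$. The upper bound fails.
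\end{example}

\section{Upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Under Assumption \ref{ass:B}, the sets $\{\varphi:I(\varphi)\le c,\ \|\varphi\|_\infty\le r\}$ are compact, and the upper bound holds for bounded closed sets. Moreover, for $r>|x_0|$,
\[
\limsup_n\beta_n^{-1}\log P(\|X^n\|_\infty\ge r)\le-e(r).
\]
\end{theorem}

We work in a localized model. Let $\Gamma_c$ be the set of absolutely continuous $\phi$ with $\int_0^TG(|\dot\phi|)\,dt\le c$. It is equicontinuous because $G$ is superlinear. Since $N_n\le\beta_nT/h_-+1$, the estimate \eqref{eq:mom} and Markov's inequality give
\begin{equation}\label{eq:tight}
\limsup_n\frac1{\beta_n}\log P(X^n\notin\Gamma_c)\le\frac{bT}{h_-}-\frac c{h_+}.
\end{equation}
Thus $\{X^n\}$ is exponentially tight.

If $p=p(t)$ is continuously differentiable, integration by parts extends $\Phi_p$ to a continuous function on $C([0,T]:\bR^d)$.

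\begin{lemma}\label{lem:sup}
In a localized model, if $\varphi$ is continuous and $\varphi(0)=x_0$, then $I(\varphi)=\sup\{\Phi_p(\varphi):p\in C^1([0,T]:\bR^d)\}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:H}, $\Phi_p(\varphi)\le I(\varphi)$. Suppose that the supremum is $c<\infty$. Take finitely many disjoint intervals $[u_i,v_i]\subset(0,T)$, unit vectors $e_i$, and $a>0$. Use mollifications of $a\sum_ie_i1_{[u_i,v_i]}$ as $p$, pass to the limit, and optimize over the $e_i$. This gives
\[
a\sum_i|\varphi(v_i)-\varphi(u_i)|\le c+\frac{b_{ah_+}}{h_-}\sum_i(v_i-u_i).
\]
Since $a$ is arbitrary, $\varphi$ is absolutely continuous. Dominated convergence now gives $\Phi_p(\varphi)\le c$ for every bounded measurable $p=p(t)$.

Let $\alpha_1=0,\alpha_2,\dots$ be dense in $\bR^d$. Choose $h(t)p(t)$ among $\alpha_1,\dots,\alpha_m$ so as to maximize $\ip{\alpha}{\dot\varphi(t)}-H(\varphi(t),\alpha)$. As $m\to\infty$, monotone convergence gives $I(\varphi)\le c$.
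\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Localize to the ball of radius $r>|x_0|$. By Lemma \ref{lem:sup}, the localized $I$ is lower semicontinuous. By \eqref{eq:apriori} and Jensen's inequality, $L(x,\beta)\ge G(|\beta|)-b$. So its sublevel sets are compact.

Let $\varphi$ be continuous and $c<I(\varphi)$. If $\varphi(0)=x_0$, Lemma \ref{lem:sup} provides $p$ and a neighborhood $O$ of $\varphi$ on which $\Phi_p>c$. Markov's inequality and Theorem \ref{thm:exp} then give
\[
\limsup_n\beta_n^{-1}\log P(X^n\in O)\le-c .
\]
If $\varphi(0)\ne x_0$, the same bound is trivial for small $O$. A finite covering gives the upper bound for compact sets, and \eqref{eq:tight} extends it to closed sets.

The original and localized models have the same law and the same action on $\{\|\varphi\|_\infty\le r\}$. This proves the first two assertions. The two models also give the same probability to the closed set $\{\|\varphi\|_\infty\ge r\}$. A path in this set has action at least $e(r)$ by the first time that $|\varphi|=r$, which proves the last assertion.
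\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Under Assumptions \ref{ass:B} and \ref{ass:C}, for every $\varphi$ with $I(\varphi)<\infty$ and every $\sigma>0$,
\[
\liminf_n\frac1{\beta_n}\log P(\|X^n-\varphi\|_\infty<\sigma)\ge-I(\varphi).
\]
\end{theorem}

\subsection{Tracking a path}

We begin with a lower bound that does not use Assumption \ref{ass:C}. Let $\varphi$ be absolutely continuous with $\varphi(0)=x_0$. For $r>0$ and integrable $\kappa\ge0$, define
\begin{equation}\label{eq:omega}
\omega_r(t)=\sup_{m\ge0,\ |u|\le r}\Big\{m\ip u{\dot\varphi(t)}-m\kappa(t)|u|^2-H(\varphi(t)-u,mu)\Big\}.
\end{equation}
This function is nonnegative, and it is measurable because $H$ is continuous. It represents the cost of preventing a point within distance $r$ of $\varphi(t)$ from moving away at a relative rate greater than $\kappa(t)$.

\begin{proposition}\label{prop:track}
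Under Assumption \ref{ass:B}, for every $\sigma>0$,
\[
\liminf_n\frac1{\beta_n}\log P(\|X^n-\varphi\|_\infty<\sigma)\ge-\Omega,\qquad\text{where }\ \Omega=\int_0^T\frac{\omega_r(t)}{h(t)}\,dt .
\]
\end{proposition}

\begin{proof}
Assume that $\Omega<\infty$. Localize to a ball that contains the $(r+\sigma)$-neighborhood of the range of $\varphi$. Define $f$ on $[0,\infty)$ by $f(0)=0$ and $f'(v)=(1-v/r^2)^+$, so that $vf'(v)\le f(v)$. Put $w(t)=\exp\{2\int_t^T(1+\kappa)\}\ge1$. For $M>0$, let
\[
p(t,x)=Mw(t)\,f'(|\varphi(t)-x|^2)\,(\varphi(t)-x).
\]
This field is continuous and has compact support.

Let $\phi$ be absolutely continuous, and put $u=\varphi-\phi$ and $\nu=Mwf'(|u|^2)$. Where $|u|\le r$, use $m=h\nu$ in \eqref{eq:omega}. Elsewhere $\nu=0$. In both cases the integrand of $\Phi_p(\phi)$ is at most
\[
\frac{\omega_r}h-\nu\ip u{\dot u}+\nu\kappa|u|^2\le\frac{\omega_r}h-\frac{Mw}2\frac d{dt}f(|u|^2)+Mw\kappa f(|u|^2).
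\]
Integrate by parts, using $\dot w=-2(1+\kappa)w$, and discard the nonpositive term at $T$. The result is
\begin{equation}\label{eq:track}
\Phi_p(\phi)\le\Omega+\frac{Mw(0)}2|\phi(0)-x_0|^2-M\int_0^Tf(|\varphi-\phi|^2)\,dt .
\end{equation}

By \eqref{eq:tight}, choose $c$ such that $P(X^n\notin\Gamma_c)\le e^{-\beta_n(\Omega+1)}$ for large $n$. By equicontinuity, the integral in \eqref{eq:track} is bounded away from zero on $\{\phi\in\Gamma_c:\|\phi-\varphi\|_\infty\ge\sigma\}$. Choose $M$ so that $M$ times this integral is at least $\Omega+1$ there. Since $x_n\to x_0$, it follows from \eqref{eq:track} that
\[
Ee^{\beta_n\Phi_p(X^n)}\le e^{o(\beta_n)}\Big[e^{\beta_n\Omega}P(\|X^n-\varphi\|_\infty<\sigma)+2e^{-\beta_n}\Big].
\]
The left side is $e^{o(\beta_n)}$ by Theorem \ref{thm:exp}, and the claim follows.
\end{proof}

For the rest of this section, fix $\varphi$ with $I(\varphi)<\infty$. Put $\ell(t)=L(\varphi(t),\dot\varphi(t))$, which is integrable. Let $K$ be a ball that contains the $1$-neighborhood of the range of $\varphi$, and consider only $r\le1$.

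\subsection{Proof of Theorem \ref{thm:lower} under (C.1)}\label{sec:C1}

By (C.1), $H(x,\alpha)\to\infty$ as $|\alpha|\to\infty$. So each $x$ has a radius $a$ such that $H(x',\alpha)>1$ for $|\alpha|=a$ and all $x'$ near $x$. By convexity, $H(x',\alpha)\ge|\alpha|/a$ for $|\alpha|\ge a$. A finite covering of $K$ yields constants $\varrho,A>0$ with
\begin{equation}\label{eq:coerc}
H(x,\alpha)\ge\varrho|\alpha|-A,\qquad x\in K,\ \alpha\in\bR^d .
\end{equation}

We now slow the path down. For $\delta\in(0,1)$, let $v=1+\delta(1+\ell)$ and $\tau(s)=\int_0^sv$. Define $\varphi_\delta=\varphi\circ\tau^{-1}$ on $[0,T]$. This path is absolutely continuous, and $\varphi_\delta\to\varphi$ uniformly as $\delta\to0$. For almost every $t=\tau(s)$ we have $\dot\varphi_\delta(t)=\dot\varphi(s)/v(s)$. Average the inequality $H(\varphi(s),\alpha)\ge\ip\alpha{\dot\varphi(s)}-\ell(s)$ with \eqref{eq:coerc}, using weights $1/v(s)$ and $1-1/v(s)$. This gives
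\begin{equation}\label{eq:slow}
\ip\alpha{\dot\varphi_\delta(t)}-H(\varphi_\delta(t),\alpha)\le\ell_\delta(t)-\frac{\varrho\delta}{2}|\alpha|,\qquad
\ell_\delta(t)=\frac{\ell(s)+(v(s)-1)A}{v(s)}\le\frac1\delta+A .
\end{equation}

Choose $a$ with $\varrho\delta a/2\ge1/\delta+A+1$. Then choose $r$ so that $|H(x,\alpha)-H(x',\alpha)|\le\delta$ whenever $x,x'\in K$, $|x-x'|\le r$ and $|\alpha|\le a$. For $|x-\varphi_\delta(t)|\le r$, consider the concave function $\alpha\mapsto\ip\alpha{\dot\varphi_\delta(t)}-H(x,\alpha)$. By \eqref{eq:slow}, it is at most $\ell_\delta(t)+\delta$ for $|\alpha|\le a$, and it is nonpositive for $|\alpha|=a$. Since it vanishes at the origin, it is also nonpositive for $|\alpha|\ge a$.

Thus the function \eqref{eq:omega} for the path $\varphi_\delta$, with $\kappa=0$, satisfies $\omega_r\le\ell_\delta+\delta$. Changing variables,
\[
\int_0^T\frac{\omega_r}h\,dt\le\int_0^{\tau^{-1}(T)}\frac{\ell(s)+\delta A(1+\ell(s))}{h(\tau(s))}\,ds+\frac{\delta T}{h_-}.
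\]
As $\delta\to0$, the map $\tau$ tends uniformly to the identity. Since $\dot\tau\ge1$, composition with $\tau$ does not increase $L^1$ norms. Approximating $h$ in $L^1$ by continuous functions therefore shows that $h\circ\tau\to h$ in measure. By dominated convergence, the right side tends to $I(\varphi)$. Apply Proposition \ref{prop:track} to $\varphi_\delta$ with $\sigma/2$, and let $\delta\to0$.\qed

\subsection{Proof of Theorem \ref{thm:lower} under (C.2) or (C.3)}\label{sec:C2}

Under (C.3), take $\kappa\equiv c$. Then $\omega_r\le\ell+cr$, and it suffices to let $r\to0$ in Proposition \ref{prop:track}.

Assume (C.2). Fix $t$ with $\ell(t)<\infty$, and put $w=\varphi(t)$. Let $\gamma=\mu\otimes q\in\cA(\mu)$ attain $L(w,\dot\varphi(t))$. We use this same $\gamma$ at all points $x$ near $w$. Set
\[
R_y=R(q(y,\cdot)\|\rho_w(y,\cdot)),\qquad F_x(y,z)=\log^+\frac{d\rho_w(y,\cdot)}{d\rho_x(y,\cdot)}(z).
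\]
Then $\int R_y\,\mu(dy)=\ell(t)$, and $\int Wd\mu\le\ell(t)+b$ by \eqref{eq:apriori}. For $x\in K$ and $R_y<\infty$, we have
\begin{equation}\label{eq:Rx}
R(q(y,\cdot)\|\rho_x(y,\cdot))\le R_y+\int F_x(y,z)\,q(y,dz).
\end{equation}
By \eqref{eq:ent} and (C.2),
\begin{equation}\label{eq:dom}
\max\Big\{\int\kappa_g(z)\,q(y,dz),\ \int F_x(y,z)\,q(y,dz)\Big\}\le\frac{R_y+c(1+W(y))}\theta .
\end{equation}
Integrate against $\mu$. We obtain a constant $c'$, independent of $t$, such that the integrable function $\kappa=c'(1+\ell)$ satisfies
\begin{equation}\label{eq:kappa}
\int\kappa_g\,d\mu\le\kappa(t),\qquad R(\gamma\|\mu\otimes\rho_x)\le\kappa(t)\quad(x\in K).
\end{equation}

Next we show that
\begin{equation}\label{eq:usc}
\limsup_{x\to w}R(\gamma\|\mu\otimes\rho_x)\le\ell(t).
\end{equation}
Fix $y$ with $R_y<\infty$, and let $D=dq(y,\cdot)/d\rho_w(y,\cdot)$. By continuity in total variation, $F_x(y,\cdot)\to0$ in $\rho_w(y,\cdot)$-probability as $x\to w$. Young's inequality gives
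\[
\tfrac\theta2F_xD\le e^{\theta F_x/2}+D\log^+D .
\]
The first term on the right is bounded in $L^2(\rho_w(y,\cdot))$, and the second is integrable. So the functions $F_xD$ are uniformly integrable, and $\int F_x(y,z)\,q(y,dz)\to0$. Dominated convergence in $y$, justified by \eqref{eq:dom}, together with \eqref{eq:Rx} proves \eqref{eq:usc}.

Now let $x=w-u$ with $|u|\le r$. By \eqref{eq:kappa} and \eqref{eq:apriori}, the mean $\beta_x=\int g(x,z)\,\mu(dz)$ exists. The one-sided Lipschitz condition gives $\ip u{\dot\varphi(t)-\beta_x}\le\kappa(t)|u|^2$. Proposition \ref{prop:H} gives $H(x,mu)\ge m\ip u{\beta_x}-R(\gamma\|\mu\otimes\rho_x)$. Consequently,
\[
\omega_r(t)\le\sup_{|x-w|\le r}R(\gamma\|\mu\otimes\rho_x).
\]
So for almost every $t$ we have $\omega_r(t)\le\kappa(t)$ and $\lim_{r\downarrow0}\omega_r(t)\le\ell(t)$. These two statements do not involve $\gamma$, so no measurable selection is required. By dominated convergence, $\lim_{r\downarrow0}\int_0^T\omega_r/h\,dt\le I(\varphi)$. Proposition \ref{prop:track} completes the proof.\qed

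\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

We work in a localized model and divide time into blocks. When the noise is outside a suitable compact set, a block is a single step, and the Lyapunov function absorbs the error. When the noise is inside that set, the block has a bounded length that depends on the state, and we compare with a frozen chain. Because the blocks are bounded, weak continuity is enough for this comparison.

\begin{lemma}\label{lem:freeze}
Fix $j$. Consider a sequence of localized recursions, started at points $(x^l,y^l)$ with $(\Pi x^l,y^l)\to(x,y)$. Suppose that their first $j$ step sizes are nonnegative and tend to zero. Then the vectors $(g(X_{i-1},Y_i))_{i\le j}$ converge in law to the vector $(g(x,Y_i))_{i\le j}$ of the frozen chain started at $y$. For every $a$, the variables $\exp\{a\sum_{i\le j}|g(X_{i-1},Y_i)|\}$ are uniformly integrable. In particular, $\Lambda_j$ is continuous on $K\times\bR^d\times\cY$.
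\end{lemma}

\begin{proof}
We show by induction that the first $i$ noise values and updates converge jointly in law. If they do, then $\Pi X_i\to x$ in probability, since $\Pi$ is Lipschitz and the steps vanish. By (B.1), the conditional law of the next noise value and update is a weakly continuous function of $(\Pi X_i,Y_i)$. This gives the claim for $i+1$. Uniform integrability follows from \eqref{eq:mom}, because $\sup_lV(y^l)<\infty$. Taking all steps equal to zero gives the last assertion.
\end{proof}

Fix $a\ge0$, $\eta>0$ and a sign $s\in\{-1,1\}$. Choose $\delta\in(0,1/2)$ so small that $\delta b\le\eta$ and, with $q=1-s\delta$,
\[
|qH(x,\alpha/q)-H(x,\alpha)|<\eta,\qquad x\in K,\ |\alpha|\le a .
\]
This is possible by the uniform Lipschitz property of $H(x,\cdot)$. By (B.3), for every $x\in K$, $|\alpha|\le a$ and $y\in\cY$, there is $j\ge1$ such that
\begin{equation}\label{eq:j}
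|q\Lambda_j(x,\alpha/q,y)-jH(x,\alpha)|<j\eta .
\end{equation}

In the next lemma, $(X_k,Y_k)_{k\le N}$ is a Markov chain on $\mathcal X\times\cY$. It is either a localized recursion, with $\mathcal X=\bR^d$, or a frozen chain, with $\mathcal X$ a single point of $K$. We write $E_{k,x,y}$ for expectation when the chain is started from $(x,y)$ at time $k$.

\begin{lemma}\label{lem:block}
Given $A>0$, there are $c<\infty$ and a compact set $\cC\subset\cY$, depending only on $A$, $\delta$ and the data in (B.2), with the following property. For $k<N$, let $\xi_k$ be a measurable function of $(X_k,Y_{k+1})$ with $|\xi_k|\le A(1+|g(X_k,Y_{k+1})|)$. Put $\xi_{k,j}=\xi_k+\dots+\xi_{k+j-1}$. Call $k$ \emph{good} if, for each $(x,y)\in\mathcal X\times\cC$, there is $j\in\{1,\dots,N-k\}$ with
\begin{equation}\label{eq:good}
sq\log E_{k,x,y}\,e^{\xi_{k,j}/q}\le j\eta .
\end{equation}
If at most $B$ indices $k<N$ are not good, then for all $(x,y)\in\mathcal X\times\cY$,
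\[
s\log E_{0,x,y}\,e^{\xi_{0,N}}\le2\eta N+cB+\delta V(y).
\]
\end{lemma}

\begin{proof}
Define
\[
M_{k,j}(x,y)=s\log E_{k,x,y}\exp\{\xi_{k,j}+s\delta V(Y_{k+j})-s\delta V(y)\}.
\]
For either sign, $s\log Ee^{F}\le\log Ee^{sF}$. So Jensen's inequality and (B.2) give
\begin{equation}\label{eq:one}
M_{k,1}(x,y)\le\delta\log E_{k,x,y}\,e^{|\xi_k|/\delta+V(Y_{k+1})-V(y)}\le c-\delta W(y),
\end{equation}
where $c=A+\delta b_{A/\delta}$. Let $\cC$ be the closure of $\{W\le c/\delta\}$.

Write $\xi=\xi_{k,j}$ and $V'=V(Y_{k+j})-V(y)$. H\"older's inequality gives
\begin{align*}
Ee^{\xi+\delta V'}&\le\big(Ee^{\xi/(1-\delta)}\big)^{1-\delta}\big(Ee^{V'}\big)^{\delta},\\
\big(Ee^{\xi/(1+\delta)}\big)^{1+\delta}&\le Ee^{\xi-\delta V'}\,\big(Ee^{V'}\big)^{\delta}.
\end{align*}
By \eqref{eq:mom}, $Ee^{V'}\le e^{jb}$. Hence, for either sign,
\begin{equation}\label{eq:many}
M_{k,j}(x,y)\le sq\log E_{k,x,y}\,e^{\xi_{k,j}/q}+j\eta .
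\end{equation}
If $k$ is good, every $(x,y)$ therefore has some $j\in\{1,\dots,N-k\}$ with $M_{k,j}(x,y)\le2\eta j$. This follows from \eqref{eq:many} when $y\in\cC$, and from \eqref{eq:one} with $j=1$ otherwise.

Let $m_k$ be the supremum of $M_{l,N-l}(x,y)-2\eta(N-l)$ over $k\le l\le N$ and all $(x,y)$. Then $m_N=0$. By the Markov property, for $1\le j\le N-k$,
\[
M_{k,N-k}(x,y)-2\eta(N-k)\le M_{k,j}(x,y)-2\eta j+m_{k+1}.
\]
So $m_k\le m_{k+1}$ if $k$ is good, and $m_k\le m_{k+1}+c$ in any case, by \eqref{eq:one}. Thus $m_0\le cB$. Since $V\ge0$, we have $s\log E_{0,x,y}e^{\xi_{0,N}}\le M_{0,N}(x,y)+\delta V(y)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
\emph{Step 1: continuity of $H$.} Fix $x\in K$ and $|\alpha|\le a$. For the chain frozen at $x'\in K$, take $\xi_k=\ip\alpha{g(x',Y_{k+1})}-H(x,\alpha)$. Let $\cC$ be the compact set of Lemma \ref{lem:block} for $A=1+a+b_a$.

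By \eqref{eq:j}, the continuity of the $\Lambda_j$ and the compactness of $\cC$, there is $m$ with the following property. For all $x'$ near $x$ and all $y\in\cC$, some $j\le m$ satisfies $|q\Lambda_j(x',\alpha/q,y)-jH(x,\alpha)|<j\eta$. So every $k\le N-m$ is good. Divide the conclusion of Lemma \ref{lem:block} by $N$ and let $N\to\infty$. This gives $s[H(x',\alpha)-H(x,\alpha)]\le2\eta$ for $x'$ near $x$.

Since $s$, $\eta$, $a$ and $K$ are arbitrary, $H$ is continuous in $x$. Joint continuity follows from the uniform Lipschitz property in $\alpha$.

\emph{Step 2: reduction to a sum.} Now take $a=h_+\sup|p|$ and $A=1+a+b_a$. Write $h^n_k=\beta_n\varepsilon^n_k$ and $\alpha^n(t)=h^n(t)p(t,X^n(t))$. For $k<N_n$, set
\[
\xi_k=\frac1{\varepsilon^n_k}\int_{t^n_k}^{t^n_{k+1}\wedge T}\Big[\ip{\alpha^n(t)}{g(X^n_k,Y^n_{k+1})}-H(X^n(t),\alpha^n(t))\Big]dt .
\]
This is a function of $(X^n_k,Y^n_{k+1})$, and it satisfies the bound required in Lemma \ref{lem:block}. The quantity $\xi_{0,N_n}/\beta_n$ is \eqref{eq:Phi} evaluated at $X^n$, with $h^n$ in place of $h$. It differs from $\Phi_p(X^n)$ by at most a deterministic constant times $\|h^n-h\|_{L^1[0,T]}$, which tends to zero.

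\emph{Step 3: the steps vary slowly.} Let $\tau_n=h_-/\beta_n$, which is at most $\varepsilon^n_k$ for every $k<N_n$. Then
\[
\tau_n\sum_{k\le N_n-3}|h^n_{k+1}-h^n_k|\le\int_0^{T-\tau_n}|h^n(t+\tau_n)-h^n(t)|\,dt .
\]
The right side tends to zero, by (B.4) and the continuity of translation in $L^1$.

By Step 1 and Lemma \ref{lem:freeze}, the condition \eqref{eq:j} is open in $(x,\alpha,y)$. So there is $m$ such that every point of $K\times\{|\alpha|\le a\}\times\cC$ satisfies \eqref{eq:j} for some $j\le m$. For $k\le N_n-m-2$, put $\Delta^n_k=\sum_{i=k}^{k+m-1}|h^n_{i+1}-h^n_i|$. By the last display, $\sum_k\Delta^n_k\le\vartheta_n^2\beta_n$ for some positive $\vartheta_n\to0$. Call $k$ \emph{regular} if $k\le N_n-m-2$ and $\Delta^n_k\le\vartheta_n$. At most $\vartheta_n\beta_n+m+1$ indices $k<N_n$ are not regular.

\emph{Step 4: for large $n$, every regular index is good.} Suppose not. Then, along a subsequence, there are regular indices $k_n$ and points $(x^n,y^n)\in\bR^d\times\cC$ at which \eqref{eq:good} fails for every $j\le m$. We may assume that
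\[
\Pi x^n\to x,\qquad y^n\to y,\qquad h^n_{k_n}p(t^n_{k_n},x^n)\to\alpha .
\]
Choose $j\le m$ that satisfies \eqref{eq:j} at $(x,\alpha,y)$, and start the recursion from $(x^n,y^n)$ at time $k_n$.

By Lemma \ref{lem:freeze}, $X^n(t)-x^n\to0$ in probability, uniformly over the next $j$ steps. Since $k_n$ is regular and $p$ is uniformly continuous, $\alpha^n(t)\to\alpha$ in the same sense. Hence $\xi_{k_n,j}$ converges in law to $\ip\alpha{S_j}-jH(x,\alpha)$. The same lemma gives uniform integrability of the exponentials, so
\[
q\log E_{k_n,x^n,y^n}\,e^{\xi_{k_n,j}/q}\longrightarrow q\Lambda_j(x,\alpha/q,y)-jH(x,\alpha).
\]
By \eqref{eq:j}, the inequality \eqref{eq:good} then holds for large $n$, a contradiction.

\emph{Step 5: conclusion.} Apply Lemma \ref{lem:block} with $N=N_n\le\beta_nT/h_-+1$ and $B=o(\beta_n)$. Since $\sup_nV(y_n)<\infty$, Step 2 gives
\[
\limsup_n\frac s{\beta_n}\log E\,e^{\beta_n\Phi_p(X^n)}\le\frac{2\eta T}{h_-}.
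\]
This holds for both signs $s$ and every $\eta>0$, which proves the theorem.
\end{proof}

\end{document}
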